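\documentclass{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\lD}{\ell^{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Convergence of Packet Routing\\ to Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic traffic can be described by packets that move in discrete time steps, or by a continuous flow over time.
Sering, Vargas Koch and Ziemke proved that, for fixed routes, the first description converges to the second as the
step length $\alpha$ and the packet size $\beta$ go to zero with $\beta/\alpha \to 0$. Their bound on the error in the
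arrival times has order $\sqrt{\alpha}$. We give a short and elementary proof of this theorem. In both models a waiting
time is, up to rounding, the largest overload of the arc over a window of past time, and we compare the two models one
window at a time.

The argument also proves more. The error has order $\max\{\alpha,\beta\}$, the linear rate in $\alpha$ is optimal, and
no relation between $\alpha$ and $\beta$ is needed.
\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} flow over time; packet routing; deterministic queuing; network loading;
discretization error}

\section{Introduction.}
In the deterministic queuing model, which goes back to Vickrey~\cite{Vickrey}, each road has a transit time and a
capacity, and traffic in excess of the capacity waits in a first in first out (FIFO) queue. The theory of this model is
best developed for continuous flows over time~\cite{CCL,KS}. Simulations such as MATSim~\cite{MATSim}, however, move
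indivisible vehicles in discrete time steps. Sering, Vargas Koch and Ziemke~\cite{SVZ} formalized the network loading of
MATSim as a packet routing model and linked the two views. Their main theorem bounds the difference between the arrival
time of a packet and that of the corresponding flow particle by $\sqrt{\alpha}\, C^K$. Here $\alpha$ is the step length,
$C$ is a constant of the instance, and $K$ measures the elapsed time.

Their proof places a third object, a hypothetical flow, between the two models on every arc. It is compared with the
true flow by a case analysis of the cumulative outflows. It is compared with the packets by an induction over the
particles, with three cases according to the lengths of two queues relative to each other and to $\sqrt{\alpha}$. An
outer induction over time then combines the arcs.

\subsection{Our contribution.}
We show that the two models can be compared directly. Consider a traveler who enters an arc, and look back over a
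window of length $w$. Take the time that the arc needs to serve the traffic which entered during the window, and
subtract $w$. The waiting time of the traveler is the maximum of this quantity over all $w \geq 0$. This is exact for
flows, and it holds for packets up to a rounding error that does not accumulate. If the entrance times in the two models
differ by at most $\delta$, then corresponding windows contain the same traffic, except within distance $2\delta$ of
their ends. Hence the waiting times differ by $O(\delta)$.

This observation replaces the hypothetical flow, the induction over the particles and both case analyses. We keep the
outer induction over time, which is due to~\cite{SVZ}. The proof relies on no result from the literature.

The resulting bound is $\max\{\alpha,\beta\}\, C^K$, where $\beta$ is the packet size (Theorem~\ref{thm:main}). It
contains \cite[Theorem~1]{SVZ} and settles the question, posed there, of the best rate in $\alpha$. On acyclic networks
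we obtain a bound that does not grow with time. We also deduce the convergence of arrival times and cumulative flows
\cite[Theorem~2]{SVZ}, with a small necessary correction at jumps of the arrival time function. The application to
approximate equilibria in~\cite{SVZ} is not revisited.

\subsection{Further related work.}
Writing a waiting time as a maximum over past windows is classical in queuing theory and goes back to
Lindley~\cite{Lindley} and Reich~\cite{Reich}. The stability of this maximum under uniform perturbations is a standard
tool for fluid limits; see Chen and Yao~\cite{ChenYao}. For flows over time the formula, our Lemma~\ref{lem:flow},
appears in Han et al.~\cite{HFY} and Cominetti et al.~\cite{CCL}. What we add is a version for the packet model
of~\cite{SVZ} and the direct comparison of the two.

Olver et al.~\cite{OSV} use the same formula to define their queues. They prove that packet \emph{equilibria} converge
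to Nash flows over time for a single commodity with constant inflow rate. That is a different statement, and for fixed
routes they refer to~\cite{SVZ}. We know of no other proof of the theorem treated here.

\section{Packet routing model with deterministic queuing.}\label{sec:packets}
The definitions in this and the next two sections are those of~\cite{SVZ}, in condensed form.

\paragraph{Network and discretization.}
Every arc $e$ of a finite directed graph $(V,E)$ has a transit time $\tau_e>0$ and a capacity $\nu_e>0$. Packets have
volume $\beta>0$, and step $t\in\N_0$ takes place at time $\alpha t$, where $\alpha>0$. We write
$\lceil x\rceil_\alpha \coloneqq \alpha\lceil x/\alpha\rceil$, $\hat\tau_e\coloneqq\lceil\tau_e/\alpha\rceil$ and
$\hat\nu_e\coloneqq\nu_e\alpha/\beta$.

\paragraph{Arc dynamics.}
The packets on $e$ are lined up in the order in which they entered. The \emph{buffer} $B_e(t)$ consists of those that
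entered in step $t-\hat\tau_e$ or earlier and did not leave before step $t$. The capacity available in step $t$ is
$\hat\nu_e+\rho_e(t)$, where $\rho_e(t)\in[0,1)$ is a remainder carried over from the previous step and $\rho_e(0)=0$.
\begin{itemize}
\item If $\abs{B_e(t)}\leq\hat\nu_e+\rho_e(t)$, the whole buffer leaves and $\rho_e(t+1)=0$.
\item Otherwise we call step $t$ \emph{congested}. The first $\lfloor\hat\nu_e+\rho_e(t)\rfloor$ packets leave, and
$\rho_e(t+1)$ is the fractional part of $\hat\nu_e+\rho_e(t)$.
\end{itemize}
The number $\lambda_e(t)$ of packets that leave $e$ in step $t$ therefore satisfies
\begin{equation}\label{eq:telescope}
\lambda_e(t)\leq\hat\nu_e+\rho_e(t)-\rho_e(t+1),\qquad\text{with equality if step $t$ is congested.}
\end{equation}

\paragraph{Node transition.}
There are finitely many packets, each with a simple path and a release time. A packet enters its first arc at its
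release time, and every further arc in the step in which it leaves the preceding one. Packets that enter an arc in the
same step are ordered by a merging rule. In~\cite{SVZ} this is a zipper rule. We allow any rule that, like the zipper
rule, preserves the order of packets coming from the same arc and inserts newly released packets in the order of their
indices.

\section{Flows over time.}\label{sec:flows}

\paragraph{Model.}
Let $J$ be a finite set of commodities. Commodity $j$ has a simple path $P_j$ from $o_j$ to $d_j$ and an integrable
supply rate $u_j\colon\R_{\geq0}\to[0,\bar u_j]$ with bounded support and total mass $m_j>0$. A flow over time consists
of non-negative in- and outflow rates $f^+_{j,e},f^-_{j,e}$, which vanish at negative times and for $e\notin P_j$. The
inflow rate $f^+_{j,e}$ equals $u_j$ on the first arc of $P_j$, and on every further arc it equals the outflow rate of
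$j$ from the preceding one. We write $F^\pm_{j,e}(\theta)\coloneqq\int_0^\theta f^\pm_{j,e}(\xi)\diff\xi$, and we drop
the index $j$ for sums over all commodities. The queue size, the waiting time and the exit time are
\[
z_e(\theta)\coloneqq F_e^+(\theta-\tau_e)-F_e^-(\theta),\qquad
q_e(\theta)\coloneqq\frac{z_e(\theta+\tau_e)}{\nu_e},\qquad
T_e(\theta)\coloneqq\theta+\tau_e+q_e(\theta).
\]
The flow is \emph{feasible} if $z_e\geq0$ and, for almost all $\theta$,
\begin{equation}\label{eq:feasible}
f_e^-(\theta)=\begin{cases}\nu_e&\text{if }z_e(\theta)>0,\\
\min\{f_e^+(\theta-\tau_e),\nu_e\}&\text{if }z_e(\theta)=0,\end{cases}
\qquad\text{and}\qquad
f^-_{j,e}(\theta)=f_e^-(\theta)\,\frac{f^+_{j,e}(\vartheta)}{f^+_e(\vartheta)}.
\end{equation}
Here $\vartheta$ is the earliest time with $T_e(\vartheta)=\theta$, and $0/0\coloneqq0$. We fix a feasible flow.

For a node $v$ on $P_j$, let $F_{j,v}$ be the cumulative flow of $j$ through $v$. Thus $F_{j,u}=F^+_{j,e}$ and
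$F_{j,v}=F^-_{j,e}$ for $e=uv\in P_j$. Since $f_e^-\leq\nu_e$, all functions $F_e^+$ and $F_{j,v}$ are Lipschitz with
constant
\[
\kappa\coloneqq\sum_{e\in E}\nu_e+\sum_{j\in J}\bar u_j.
\]

\paragraph{Arrival times.}
Particle $\phi\in[0,m_j]$ reaches the nodes of $P_j$ at the times
\[
\ell_{j,o_j}(\phi)\coloneqq\min\{\theta\geq0\mid F_{j,o_j}(\theta)=\phi\}
\qquad\text{and}\qquad
\ell_{j,v}(\phi)\coloneqq T_e(\ell_{j,u}(\phi))\quad\text{for }e=uv\in P_j.
\]
A queue shrinks at rate at most $\nu_e$, so the Lipschitz function $T_e$ is non-decreasing. Hence $\ell_{j,v}$ is
non-decreasing and left-continuous, as $\ell_{j,o_j}$ is. All arrival times are at most
$H\coloneqq\max_j\ell_{j,d_j}(m_j)$.

We use the FIFO condition in its usual integrated form,
\begin{equation}\label{eq:fifo}
F_{j,v}(\ell_{j,v}(\phi))=\phi\qquad\text{and}\qquad 0\leq F_{j,v}\leq m_j,
\end{equation}
and recall the standard derivation for completeness. The queue is positive on $[\theta+\tau_e,T_e(\theta))$, so
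$F_e^-(T_e(\theta))=F_e^-(\theta+\tau_e)+z_e(\theta+\tau_e)=F_e^+(\theta)$. Differentiating gives
$(f_e^-\circ T_e)\,T_e'=f_e^+$, and then $(f_{j,e}^-\circ T_e)\,T_e'=f_{j,e}^+$, almost everywhere. Indeed, both sides
vanish where $T_e'=0$. On the set where $T_e'>0$, the point $\theta$ is the only preimage of $T_e(\theta)$ and preimages
of null sets are null, so \eqref{eq:feasible} applies. Integrating gives $F^-_{j,e}\circ T_e=F^+_{j,e}$, and
\eqref{eq:fifo} follows arc by arc along $P_j$.

\section{Coupling particles and packets.}\label{sec:coupling}

\paragraph{Packets.}
Commodity $j$ sends one packet $p=(j,i)$ along $P_j$ for each $i\in N_j\coloneqq\{1,\dots,\lfloor m_j/\beta\rfloor\}$.
The packet corresponds to particle $i\beta$. At each node $v$ of its path it thus has two arrival times:
\[
\ell_v(p)\coloneqq\ell_{j,v}(i\beta)
\qquad\text{and}\qquad
a_v(p)\coloneqq\text{the time at which $p$ passes $v$ in the packet model.}
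\]
Its release time is
\begin{equation}\label{eq:release}
a_{o_j}(p)\coloneqq\lceil\ell_{o_j}(p)\rceil_\alpha>0.
\end{equation}

\paragraph{Refined time.}
The cumulative packet flow $G_{j,v}$ takes the value $\beta\cdot\abs{\{i\in N_j\mid a_v(j,i)\leq\theta\}}$ at
$\theta\in\alpha\N_0$ and is interpolated linearly in between. (For $e=uv\in P_j$, the functions $G_{j,u}$ and $G_{j,v}$
are called $G^+_{j,e}$ and $G^-_{j,e}$ in~\cite{SVZ}.) The \emph{refined arrival time} of $p=(j,i)$ is
$\lD_{j,v}(i)\coloneqq\min\{\theta\geq0\mid G_{j,v}(\theta)\geq i\beta\}$. The packets of a commodity stay in the order
of their indices, so
\begin{equation}\label{eq:refined}
a_v(p)-\alpha<\lD_{j,v}(i)\leq a_v(p).
\end{equation}

Flow volume can be measured by counting the particles $i\beta$.

\begin{lemma}\label{lem:count}
Let $v$ lie on $P_j$, and let $I$ be an open or closed interval with endpoints $x\leq y$. Then
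$\beta\cdot\abs{\{i\in N_j\mid\ell_{j,v}(i\beta)\in I\}}$ differs from $F_{j,v}(y)-F_{j,v}(x)$ by at most $\beta$.
\end{lemma}
\begin{proof}
By \eqref{eq:fifo} and monotonicity, the set contains every integer $i$ with $F_{j,v}(x)<i\beta<F_{j,v}(y)$, and only
integers with $F_{j,v}(x)\leq i\beta\leq F_{j,v}(y)$.
\end{proof}

\section{Convergence.}\label{sec:convergence}
We now state and prove the main theorem. Put
\[
\eta\coloneqq\max\{\alpha,\beta\},\qquad
\tau^*\coloneqq\tfrac12\min_{e\in E}\tau_e,\qquad
\hat H\coloneqq\lceil H/\tau^*\rceil,\qquad
C_0\coloneqq2+\frac{4\kappa+\abs{J}+1}{\min_{e\in E}\nu_e}.
\]

\begin{theorem}\label{thm:main}
Let $C\geq C_0$, and let $\alpha,\beta>0$ satisfy $\eta\leq\tau^*C^{-\hat H}$. For every commodity $j$, every node $v$
on $P_j$ and every $i\in N_j$,
\[
\abs{\ell_{j,v}(i\beta)-\lD_{j,v}(i)}\leq\eta\cdot C^K
\qquad\text{for all $K\in\N$ with $\ell_{j,v}(i\beta)<K\tau^*$ or $\lD_{j,v}(i)<K\tau^*$.}
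\]
\end{theorem}

Theorem~1 of~\cite{SVZ} asserts the bound $\sqrt\alpha\cdot C^K$ for some instance constant $C>1$. It assumes
$\sqrt\alpha<\tau^*C^{-\hat H}$, $\beta<\alpha$, and further upper bounds on $\beta/\alpha$. To recover it, take
$C=\max\{C_0,\tau^*\}$. Its assumptions then give $\alpha<1$ and $\eta=\alpha\leq\sqrt\alpha$, so
Theorem~\ref{thm:main} applies and yields that bound.

The proof uses three lemmas. The first two express the waiting time in each model as a maximum over windows, and the
third compares the windows. The first is classical.

\begin{lemma}\label{lem:flow}
For every arc $e$ and every $\theta\geq0$,
\[
q_e(\theta)=\max_{w\geq0}\left(\frac{F_e^+(\theta)-F_e^+(\theta-w)}{\nu_e}-w\right).
\]
\end{lemma}
\begin{proof}
Since $z_e\geq0$ and $f_e^-\leq\nu_e$, we have for all $w\geq0$ that
\begin{align*}
\nu_eq_e(\theta)
&=z_e(\theta-w+\tau_e)+F_e^+(\theta)-F_e^+(\theta-w)-\int_{\theta-w+\tau_e}^{\theta+\tau_e}f_e^-(\xi)\diff\xi\\
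&\geq F_e^+(\theta)-F_e^+(\theta-w)-\nu_ew.
\end{align*}
By \eqref{eq:feasible}, equality holds for the smallest $w\geq0$ with $z_e(\theta-w+\tau_e)=0$. This $w$ exists because
$z_e$ is continuous and $z_e(0)=0$.
\end{proof}

For a packet $p$ that uses $e=uv$, let $n_{e,p}(w)$ be the number of packets that enter $e$ at time $a_u(p)-w$ or later
and are not behind $p$ in the order of entrance. This includes $p$ itself. Let
$W_e(p)\coloneqq a_v(p)-a_u(p)-\tau_e\geq0$ be the delay of $p$ on $e$.

\begin{lemma}\label{lem:packet}
For every packet $p$ that uses $e=uv$,
\[
W_e(p)-\alpha\;\leq\;\sup_{w\geq0}\left(\frac{\beta\,n_{e,p}(w)}{\nu_e}-w\right)
\;\leq\;W_e(p)+\alpha+\frac{\beta}{\nu_e}.
\]
\end{lemma}
\begin{proof}
Summing \eqref{eq:telescope} shows that at most $k\hat\nu_e+1$ packets leave $e$ in any $k$ consecutive steps. The
packets counted by $n_{e,p}(w)$ all leave during $[a_u(p)-w+\tau_e,\,a_v(p)]$, an interval of length $W_e(p)+w$. Hence
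\[
n_{e,p}(w)\leq\left(\frac{W_e(p)+w}{\alpha}+1\right)\hat\nu_e+1,
\]
and multiplying by $\beta/\nu_e$ gives the upper bound.

For the lower bound, let $p$ leave in step $t$, and let $s$ be the last uncongested step before $t$. It exists because
the buffer is empty in step $0$. As $\rho_e(s+1)=0$, equality in \eqref{eq:telescope} shows that exactly
$(t-s-1)\hat\nu_e-\rho_e(t)$ packets leave in steps $s+1,\dots,t-1$. Together with $p$ these are more than
$(t-s-1)\hat\nu_e$ packets. None of them belongs to $B_e(s)$, since that buffer left completely, so they all entered in
step $s+1-\hat\tau_e$ or later. They are therefore counted by $n_{e,p}(w)$ for
$w\coloneqq a_u(p)-\alpha(s+1-\hat\tau_e)\geq0$, and
\[
\frac{\beta\,n_{e,p}(w)}{\nu_e}-w\geq\alpha(t-s-1)-w=a_v(p)-a_u(p)-\alpha\hat\tau_e\geq W_e(p)-\alpha.\qedhere
\]
\end{proof}

The next lemma shows that crossing an arc multiplies the error by at most $C_0$.

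\begin{lemma}\label{lem:arc}
Let $p$ be a packet that uses $e=uv$, and let $\delta\geq\eta$. Suppose that $\abs{a_u(p')-\ell_u(p')}\leq\delta$ for
every packet $p'$ that uses $e$ and satisfies $a_u(p')\leq a_u(p)$ or $\ell_u(p')\leq\ell_u(p)$. Then
$\abs{a_v(p)-\ell_v(p)}\leq C_0\,\delta$.
\end{lemma}
\begin{proof}
Let $\theta\coloneqq\ell_u(p)$, so that $\abs{a_u(p)-\theta}\leq\delta$. Fix $w\geq0$ and consider a packet $p'$ that
uses $e$.
\begin{itemize}
\item If $p'$ is counted by $n_{e,p}(w)$, then $a_u(p)-w\leq a_u(p')\leq a_u(p)$. Hence
$\ell_u(p')\in[\theta-w-2\delta,\,\theta+2\delta]$.
\item If $\ell_u(p')\in(\theta-w+2\delta,\,\theta-2\delta)$, then $a_u(p)-w<a_u(p')<a_u(p)$. Hence $p'$ is counted by
$n_{e,p}(w)$.
\end{itemize}
Apply Lemma~\ref{lem:count} to these two intervals and sum over the commodities that use $e$. Since $F_e^+$ is
$\kappa$-Lipschitz, we obtain
\[
\abs{\beta\,n_{e,p}(w)-\bigl(F_e^+(\theta)-F_e^+(\theta-w)\bigr)}\leq4\kappa\delta+\abs{J}\beta.
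\]
(If the second interval is empty, then $F_e^+(\theta)-F_e^+(\theta-w)\leq4\kappa\delta$, and the lower estimate is
trivial.) This holds for every $w$, so the maximum in Lemma~\ref{lem:flow} and the supremum in Lemma~\ref{lem:packet}
differ by at most $(4\kappa\delta+\abs{J}\beta)/\nu_e$. With $\alpha,\beta\leq\delta$ we conclude that
\[
\abs{a_v(p)-\ell_v(p)}\leq\abs{a_u(p)-\theta}+\abs{W_e(p)-q_e(\theta)}
\leq\delta+\alpha+\frac{\beta+4\kappa\delta+\abs{J}\beta}{\nu_e}\leq C_0\,\delta.\qedhere
\]
\end{proof}

It remains to run the induction over time, as in~\cite{SVZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
We show for all $K\geq1$ that every packet $p$ and every node $v$ on its path satisfy
\begin{equation}\label{eq:induction}
\min\{a_v(p),\ell_v(p)\}<(K+1)\tau^*\quad\Longrightarrow\quad\abs{a_v(p)-\ell_v(p)}\leq\eta\,C^{K-1}.
\end{equation}
For $K=\hat H$ the premise always holds, so it suffices to treat $K\leq\hat H$, which we do by induction. If $v$ is the
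origin of $p$, the conclusion follows from \eqref{eq:release}. Otherwise let $e=uv$ be the arc by which $p$ reaches $v$.
Crossing $e$ takes time at least $2\tau^*$ in both models, so the premise gives
\[
\min\{a_u(p),\ell_u(p)\}<(K-1)\tau^*.
\]
This is impossible for $K=1$, which settles the base case. For $K\geq2$, the induction hypothesis yields
$\abs{a_u(p)-\ell_u(p)}\leq\delta\coloneqq\eta\,C^{K-2}\leq\tau^*$. Thus both $a_u(p)$ and $\ell_u(p)$ are smaller than
$K\tau^*$. The induction hypothesis therefore applies at $u$ to every packet $p'$ with $a_u(p')\leq a_u(p)$ or
$\ell_u(p')\leq\ell_u(p)$. Lemma~\ref{lem:arc} gives $\abs{a_v(p)-\ell_v(p)}\leq C\delta$, which
proves~\eqref{eq:induction}.

Now let $p=(j,i)$ and $K$ be as in the theorem. By \eqref{eq:refined} and $\alpha\leq\tau^*$, the premise of
\eqref{eq:induction} holds. Using \eqref{eq:refined} again and $C\geq2$, we get
$\lvert\ell_{j,v}(i\beta)-\lD_{j,v}(i)\rvert\leq\eta\,C^{K-1}+\alpha\leq\eta\,C^K$.
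\end{proof}

In an acyclic network we can induct over the nodes instead of over time.

\begin{corollary}\label{cor:acyclic}
If $(V,E)$ is acyclic, then $\lvert\ell_{j,v}(i\beta)-\lD_{j,v}(i)\rvert\leq\eta\,C_0^{\abs{V}}$ for all
$\alpha,\beta>0$, all $j\in J$, all $v$ on $P_j$ and all $i\in N_j$.
\end{corollary}
\begin{proof}
By \eqref{eq:release}, Lemma~\ref{lem:arc} and induction, $\abs{a_v(p)-\ell_v(p)}\leq\eta\,C_0^{k-1}$ for all packets
$p$ through the $k$-th node $v$ of a topological order. Passing to refined times adds at most $\alpha$.
\end{proof}

Finally, we return to general networks and pass to the limit.

\begin{theorem}\label{thm:limit}
Let $\alpha\to0$ and $\beta\to0$, and let $v$ be a node on $P_j$.
\begin{enumerate}
\item[(i)] For every $\phi\in(0,m_j]$ we have $\lD_{j,v}(\lfloor\phi/\beta\rfloor)\to\ell_{j,v}(\phi)$. If $\phi<m_j$
and $\ell_{j,v}$ is continuous at $\phi$, then also $\lD_{j,v}(\lceil\phi/\beta\rceil)\to\ell_{j,v}(\phi)$.
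\item[(ii)] $G_{j,v}$ converges uniformly to $F_{j,v}$, with an error of $O(\eta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For small $\eta$, Theorem~\ref{thm:main} gives
$\lvert\ell_{j,v}(i\beta)-\lD_{j,v}(i)\rvert\leq\Delta\coloneqq\eta\,C_0^{\hat H+1}$ for all $i\in N_j$. Since
$\ell_{j,v}$ is left-continuous, this proves (i). Moreover, the number $\lfloor G_{j,v}(\theta)/\beta\rfloor$ of indices
$i$ with $\lD_{j,v}(i)\leq\theta$ lies between the number with $\ell_{j,v}(i\beta)\leq\theta-\Delta$ and the number with
$\ell_{j,v}(i\beta)\leq\theta+\Delta$. By Lemma~\ref{lem:count},
\[
F_{j,v}(\theta-\Delta)-\beta\leq G_{j,v}(\theta)\leq F_{j,v}(\theta+\Delta)+2\beta.
\]
Hence $\abs{G_{j,v}(\theta)-F_{j,v}(\theta)}\leq\kappa\Delta+2\beta$ for all $\theta\geq0$, which proves (ii).
\end{proof}

\subsection{Example.}
One instance shows the limits of both theorems. Take a single arc $od$ with transit time and capacity $1$, and one
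commodity with supply rate $1$ on $[0,1]\cup[2,3]$. The flow never queues, so $\ell_{j,d}(\phi)=\phi+1$ for
$\phi\leq1$. For odd $n\geq3$ let $\alpha=2/n$ and $\beta=2/n^2$.

The packets $1,\dots,n$ are released at time $\alpha$, and exactly these packets arrive at time
$\alpha+\lceil1\rceil_\alpha=1+3\alpha/2$. Thus $\lD_{j,d}(n)-\ell_{j,d}(n\beta)=\alpha/2$. This rounding effect, already
noted in~\cite{SVZ}, shows that the linear rate of Theorem~\ref{thm:main} cannot be improved.

Next, $1/\beta$ is not an integer, so packet $\lceil1/\beta\rceil$ is released after time $2$. Its refined arrival time
at $d$ exceeds $3-\alpha$, whereas $\ell_{j,d}(1)=2$. Hence rounding up in Theorem~\ref{thm:limit}(i) does require
continuity at $\phi$. This assumption is used in the proof of \cite[Theorem~2(i)]{SVZ} but is missing from its
statement. Theorem~1 of~\cite{SVZ} is not affected.

\section{Open problems.}
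The dependence of the error on $\alpha$ is now determined, but its dependence on time is not. Sering et al.~\cite{SVZ}
raise the possibility of a time-independent bound, and Corollary~\ref{cor:acyclic} provides one for acyclic networks. In
a network with cycles, an error can be passed from one commodity to another and return to the arc where it arose. Our
argument loses a constant factor on every arc of such a round trip. Is there an instance in which the error really grows
exponentially in time?

\end{document}
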